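\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hs}{h^*}
\newcommand{\Defn}[1]{\textbf{#1}}

\title{Spanning Lattice Polytopes and the Cauchy--Davenport Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52B20; Secondary: 12F10, 11P70, 13H10}
\keywords{Lattice polytope, $h^*$-vector, spanning polytope, field extension, Cauchy--Davenport inequality}

\begin{document}

\begin{abstract}
A lattice polytope is {\em spanning} if its lattice points affinely generate the ambient lattice. Hofscheier, Katth\"an and Nill proved that the $\hs$-vector of a spanning polytope of degree $s$ satisfies $\hs_1+\dotsb+\hs_i\le \hs_{j+1}+\dotsb+\hs_{j+i}$ whenever $i+j<s$. We give a short proof that needs neither Bertini's theorem nor the Uniform Position Principle. The partial sums of the $\hs$-vector are dimensions of subspaces of a finite field extension. For a spanning polytope this extension has no proper intermediate field, and the inequalities follow from the linear form of the Cauchy--Davenport inequality.
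\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ehrhart theory and the main theorem}

Let $P\subseteq\RR^d$ be a lattice polytope of dimension $d\ge1$. Its \Defn{$\hs$-vector} is defined by
\begin{equation}\label{eq:series}
  \sum_{k\ge0}\#(kP\cap\ZZ^d)\,t^k=\frac{\hs_0+\hs_1t+\dotsb+\hs_st^s}{(1-t)^{d+1}},\qquad \hs_s\ne0,
\end{equation}
and $s$ is its \Defn{degree}. The entries are nonnegative integers (see \cite{Sta80}), and $\hs_0=1$. We put $\hs_k=0$ for $k>s$.

One calls $P$ \Defn{spanning} if $P\cap\ZZ^d$ generates $\ZZ^d$ as an affine lattice. A much more restrictive condition is the \Defn{integer decomposition property} (IDP), which asks that each lattice point of each dilate $kP$ split into $k$ summands from $P\cap\ZZ^d$. The following inequalities were found by Stanley for IDP polytopes \cite[Proposition~3.4]{Sta91} and extended to spanning polytopes by Hofscheier, Katth\"an and Nill.

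\begin{thm}[{\cite[Theorem 1.4]{HKN}}]\label{thm:main}
  If $P$ is a spanning lattice polytope of degree $s$, then
  \[
    \hs_1+\hs_2+\dotsb+\hs_i\le\hs_{j+1}+\hs_{j+2}+\dotsb+\hs_{j+i}
  \]
  for all integers $i,j\ge0$ with $i+j<s$.
\end{thm}

The purpose of this note is to give a simpler proof. Like the earlier arguments, it starts from the Cohen--Macaulay property of the Ehrhart ring, which holds for every lattice polytope. After that it uses only linear algebra and elementary field theory.

\subsection{Applications}

Two known consequences indicate the strength of Theorem~\ref{thm:main}; both are derived from the case $i=1$ in \cite[Section~1.2]{HKN}. The first is Hibi's Lower Bound Theorem \cite{Hibi}, which gives $\hs_1\le\hs_j$ for $1\le j<d$ if $P$ has an interior lattice point. The second is the result of \cite{NOG} that none of $\hs_0,\dotsc,\hs_s$ vanishes if $P$ is spanning.

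\subsection{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

The proof in \cite{HKN}, modelled on Stanley's, cuts the toric variety of $P$ down to a curve in a weighted projective space and then to a finite set of points. This requires extending both Bertini's theorem and Harris' Uniform Position Principle \cite{Har} to that setting. We work with one explicit field extension instead.

Translate $P$ by a lattice vector so that $0\in P$, and let $A\coloneqq(P\cap\ZZ^d)\setminus\{0\}$. Then $P$ is spanning exactly when $A$ generates the group $\ZZ^d$. Take indeterminates $x=(x_1,\dotsc,x_d)$ and $c=(c_{\ell,a})_{1\le\ell\le d,\,a\in A}$, and form the Laurent polynomials
\[
  f_\ell\coloneqq\sum_{a\in A}c_{\ell,a}x^a\qquad(1\le\ell\le d).
\]
We consider the fields
\[
  \kk\coloneqq\QQ(c)\quad\subseteq\quad K\coloneqq\kk(f_1,\dotsc,f_d)\quad\subseteq\quad L\coloneqq\kk(x_1,\dotsc,x_d)
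\]
and, for $k\ge0$, the subspaces
\[
  V_k\coloneqq\operatorname{span}_K\{x^m : m\in kP\cap\ZZ^d\}\subseteq L.
\]
For $K$-subspaces $U,W\subseteq L$, we write $UW$ for the span of all products $uw$ with $u\in U$ and $w\in W$. Since $iP+jP=(i+j)P$, we have $V_iV_j\subseteq V_{i+j}$.

There are three ingredients. The first recovers the $\hs$-vector from the spaces $V_k$.

\begin{prop}[Dimension formula]\label{prop:dim}
  For every $P$, spanning or not, we have $V_s=L$ and $\dim_KV_k=\hs_0+\dotsb+\hs_k$ for all $k\ge0$. In particular, $L/K$ is finite.
\end{prop}

The second is the only place where the spanning hypothesis enters.

\begin{prop}[No intermediate fields]\label{prop:fields}
  If $P$ is spanning, then the only fields between $K$ and $L$ are $K$ and $L$.
\end{prop}

Such an extension behaves like a group of prime order, and the third ingredient is the corresponding bound for sumsets.

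\begin{prop}[Linear Cauchy--Davenport inequality]\label{prop:cd}
  Let $L/K$ be any finite field extension whose only intermediate fields are $K$ and $L$. If $U,W\subseteq L$ are nonzero $K$-subspaces with $UW\ne L$, then
  \[
    \dim_KUW\ge\dim_KU+\dim_KW-1.
  \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  As $i+j<s$ and $\hs_s>0$, Proposition~\ref{prop:dim} gives $V_iV_j\subseteq V_{i+j}\ne L$. By Propositions~\ref{prop:fields} and~\ref{prop:cd}, we get $\dim_KV_{i+j}\ge\dim_KV_i+\dim_KV_j-1$. Hence
  \[
    \hs_{j+1}+\dotsb+\hs_{j+i}=\dim_KV_{i+j}-\dim_KV_j\ge\dim_KV_i-1=\hs_1+\dotsb+\hs_i.\qedhere
  \]
\end{proof}

We prove all three propositions below. Each has precedents, and our contribution is to combine them. Proposition~\ref{prop:dim} is a variant of the usual description of the $\hs$-vector by a linear system of parameters, as in \cite{Sta91}. Proposition~\ref{prop:fields} comes from the double transitivity of a monodromy group, and its proof is the classical incidence argument for pairs of points (see \cite{Har} and \cite[Chapter~III, \S1]{ACGH}), written in terms of fields. It also follows from Esterov's theorem on Galois groups of general polynomial systems \cite{Est}. Proposition~\ref{prop:cd} is a special case of the linear Kneser theorem, due to Hou, Leung and Xiang \cite{HLX} for separable extensions (see \cite{EL,BSZ} for arbitrary ones). We prove it by the standard linear version of Dyson's transform.

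The closest work in method is that of Couvreur and Z\'emor \cite{CZ}. Adapting an idea of Lev and Smeliansky \cite{LS}, they apply the linear Kneser theorem to the function field of a curve over a rational subfield, and obtain an analogue of Freiman's $3k-4$ theorem.

The saving over \cite{HKN} has two sources. Because the coefficients $c$ are indeterminates, the generic linear section is given from the outset by the field $L$, so there is no reducedness or irreducibility to establish. Moreover, uniform position concerns subsets of every size in that section, whereas Proposition~\ref{prop:cd} allows us to look only at pairs.

\subsection{Further questions}

The Bertini theorem and the Uniform Position Principle of \cite{HKN} are of independent interest; our argument bypasses them and does not reprove them. That paper also asks for analogues, for spanning polytopes, of the inequalities that Stapledon \cite{Stap} obtained from additive number theory. It would be interesting to know whether finer linear addition theorems, applied to the spaces $V_k$, produce such inequalities.

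\subsection{Organization of the paper}

Sections~\ref{sec:dim}, \ref{sec:fields} and~\ref{sec:cd} contain the proofs of Propositions~\ref{prop:dim}, \ref{prop:fields} and~\ref{prop:cd}, respectively.

\section{The Ehrhart ring and the dimension formula}\label{sec:dim}

We keep the notation of Section~\ref{sec:outline}. For a field $F$, the \Defn{Ehrhart ring} $F[P]$ is the $F$-span of the monomials $x^mt^k$ with $k\ge0$ and $m\in kP\cap\ZZ^d$, graded by the exponent of $t$. It is a finitely generated domain of dimension $d+1$ with Hilbert series \eqref{eq:series}. We use two standard facts.

\begin{enumerate}
\item[(a)] \emph{Noether normalization} \cite[Theorem~1.5.17]{BH}. An $n$-dimensional graded algebra over an infinite field that is generated by finitely many elements of degree $1$ is a finite module over the subalgebra generated by $n$ suitable elements of degree $1$.
\item[(b)] \emph{Hochster's theorem} \cite[Theorem~1]{Hoc}. The ring $F[P]$ is Cohen--Macaulay. Thus (see \cite[Section~I.5]{StaBook}), if $\theta_0,\dotsc,\theta_d$ have degree $1$ and $F[P]/\langle\theta_0,\dotsc,\theta_d\rangle$ vanishes in all large degrees, then the $\theta_\ell$ are algebraically independent, and $F[P]$ is a free $F[\theta_0,\dotsc,\theta_d]$-module with a finite homogeneous basis.
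\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
  We first check that (b) applies to $t,tf_1,\dotsc,tf_d\in\kk[P]$. Every rational point of $P$ is a rational convex combination of the vertices, so every monomial of $\QQ[P]$ has a power that is a product of monomials of degree $1$. Hence the $d$-dimensional ring $\QQ[P]/\langle t\rangle$ is finite over the subalgebra generated by the $x^at$ with $a\in A$. By (a), there are rational values of $c$ for which the map
  \[
    (\QQ[P]_{k-1})^{d+1}\longrightarrow\QQ[P]_k,\qquad(g_0,\dotsc,g_d)\longmapsto tg_0+tf_1g_1+\dotsb+tf_dg_d
  \]
  is onto for all large $k$. In the monomial bases, the entries of its matrix are polynomials in $c$, and a minor that is nonzero at some value of $c$ is nonzero in $\kk$. So the corresponding map for $\kk[P]$, with $c$ indeterminate, is also onto for all large $k$.

  By (b), the ring $\kk[P]$ has a basis $g_1t^{k_1},\dotsc,g_Nt^{k_N}$ over the polynomial ring $S\coloneqq\kk[t,tf_1,\dotsc,tf_d]$, where $g_\nu$ is a Laurent polynomial in $x$ with exponents in $k_\nu P$. Its Hilbert series is therefore $\sum_\nu t^{k_\nu}/(1-t)^{d+1}$, so exactly $\hs_k$ of the $k_\nu$ are equal to $k$.

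  We claim that the $g_\nu$ with $k_\nu\le k$ form a $K$-basis of $V_k$. They lie in $V_k$, because $0\in P$ implies $k_\nu P\subseteq kP$. They span $V_k$, as one sees by expanding $x^mt^k$ in the basis above and setting $t=1$. Finally, after clearing denominators, a $K$-linear relation reads $\sum_\nu p_\nu g_\nu=0$ with $p_\nu\in\kk[f_1,\dotsc,f_d]$. For large $n$, all $p_\nu t^{n-k_\nu}$ lie in $S$, and $\sum_\nu(p_\nu t^{n-k_\nu})(g_\nu t^{k_\nu})=0$ forces every $p_\nu$ to vanish. This proves the claim, and with it the formula for $\dim_KV_k$.

  In particular, $V_k=V_s$ for $k\ge s$, so $V_sV_s\subseteq V_{2s}=V_s$. Thus $V_s$ is a domain of finite dimension over $K$, and hence a field. A large dilate of $P$ contains lattice points $m,m+e_1,\dotsc,m+e_d$, where the $e_\ell$ are the unit vectors. So this field contains each $x_\ell=x^{m+e_\ell}/x^m$, and it equals $L$.
\end{proof}

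\section{The field extension of a spanning polytope}\label{sec:fields}

Fix an algebraic closure $\overline L$ of $L$. We call a $K$-embedding $L\to\overline L$ \Defn{nontrivial} if it is not the inclusion. Proposition~\ref{prop:fields} will follow at once from the next lemma.

\begin{lem}\label{lem:pairs}
  If $P$ is spanning, then any two nontrivial $K$-embeddings $\sigma,\tau\colon L\to\overline L$ fix the same elements of $L$.
\end{lem}

\begin{proof}
  Put $y\coloneqq(\sigma(x_1),\dotsc,\sigma(x_d))$. Since $A$ generates $\ZZ^d$, the monomials $x^a$ with $a\in A$ generate $L$ over $\kk$. Hence $y^b\ne x^b$ for some $b\in A$. We can then solve the equations $\sigma(f_\ell)=f_\ell$ for the coefficients indexed by $b$:
  \begin{equation}\label{eq:solve}
    c_{\ell,b}=-\sum_{a\in A\setminus\{b\}}c_{\ell,a}\,\frac{x^a-y^a}{x^b-y^b}\qquad(1\le\ell\le d).
  \end{equation}
  So $L(y)=\QQ(c',x,y)$, where $c'$ is the list of the $c_{\ell,a}$ with $a\ne b$. The list $(c',x,y)$ has the same length as the list $(c,x)$, which consists of algebraically independent elements of $L(y)$. By comparing transcendence degrees, we see that $(c',x,y)$ is algebraically independent over $\QQ$ as well. In particular, $y^a\ne x^a$ for all $a\in A$, so these conclusions hold for \emph{every} choice of $b\in A$.

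  We may therefore apply them to $z\coloneqq(\tau(x_1),\dotsc,\tau(x_d))$ with the same $b$. This yields a field isomorphism $\varphi\colon L(y)\to L(z)$ sending $(c',x,y)$ to $(c',x,z)$. By \eqref{eq:solve} and its counterpart for $z$, it also fixes each $c_{\ell,b}$. Thus $\varphi$ is the identity on $L$, and $\tau=\varphi\circ\sigma$. If $g\in L$ and $\sigma(g)=g$, then $\tau(g)=\varphi(g)=g$. The converse follows by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
  The extension $L/K$ is finite by Proposition~\ref{prop:dim}, and separable because the characteristic is $0$. Let $E$ be a field with $K\subseteq E\subsetneq L$. As $[L:E]>1$, some nontrivial embedding fixes $E$ pointwise. By Lemma~\ref{lem:pairs}, every $K$-embedding $L\to\overline L$ does so. Each of the $[E:K]$ embeddings $E\to\overline L$ over $K$ extends to $L$, and is therefore the inclusion. Hence $E=K$.
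\end{proof}

\begin{ex}
  Without the spanning hypothesis, $E\coloneqq\kk(x^a:a\in A)$ can lie strictly between $K$ and $L$. The polytope of \cite[Example~1.5]{HKN} has $\hs$-vector $(1,2,1,2)$, and its lattice points generate a sublattice of index $2$. Here $[L:K]=6$ and $[L:E]=2$, so the three-dimensional subspace $V_1\subseteq E$ is all of $E$. Thus $V_1V_1=V_1$, and indeed the inequality $\hs_1\le\hs_2$ fails.
\end{ex}

\section{The Cauchy--Davenport inequality for field extensions}\label{sec:cd}

In this section, $L/K$ is any extension as in Proposition~\ref{prop:cd}, and all dimensions are taken over $K$.

\begin{proof}[Proof of Proposition~\ref{prop:cd}]
  We use induction on $\dim U$. Dividing $U$ by one of its nonzero elements, we may assume that $1\in U$. Then $0\ne W\subseteq UW\ne L$.

  Suppose first that $UW=W$; this covers the case $\dim U=1$. The set $\{g\in L:gW\subseteq W\}$ is a ring between $K$ and $L$, hence a field. It is not $L$, because $0\ne W\ne L$, so it is $K$. As it contains $U$, we get $\dim U=1$, and the inequality holds.

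  Otherwise, choose $w\in W$ with $wU\not\subseteq W$, and put
  \[
    U'\coloneqq U\cap w^{-1}W,\qquad W'\coloneqq W+wU.
  \]
  Then $1\in U'\subsetneq U$. We have $U'W'\subseteq UW$, since $U'W\subseteq UW$ and $(wU')U\subseteq WU$. Moreover, $wU'=wU\cap W$ gives $\dim U'+\dim W'=\dim U+\dim W$. By the induction hypothesis,
  \[
    \dim UW\ge\dim U'W'\ge\dim U'+\dim W'-1=\dim U+\dim W-1.\qedhere
  \]
\end{proof}

\end{document}
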